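\documentclass[12pt]{article}
\usepackage{amsmath,tikz}

\begin{document}

\title{\Large\bf A Combinatorial Proof that Classical Knots Embed in Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em We give a short diagrammatic proof that virtually equivalent classical
knots and links are classically equivalent. It uses no fundamental group and
no three-manifold topology.}

\section{Introduction}

This paper gives a new proof of the theorem that makes virtual knot theory an
extension of classical knot theory, Theorem 6 of Kauffman's paper \cite{K}.
\vspace{3mm}

\noindent {\bf Theorem 1.} If two classical diagrams $K$ and $K'$ are related
by the generalised Reidemeister moves of virtual knot theory, then they are
related by classical Reidemeister moves. \vspace{3mm}

Diagrams may have any number of components. We take them to be oriented; for
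unoriented diagrams, orient $K$ and carry the orientation along the moves. A
numbering of the components may be carried along as well.

The proof in \cite{K} is due to Goussarov, Polyak and Viro \cite{GPV}. It rests
on the classification of links by their peripheral systems, and so on
Waldhausen's theorem \cite{Wa}. Kauffman asked there for a combinatorial proof.
The simplest proof known to me is Kuperberg's \cite{Ku}, which passes to links
in thickened surfaces \cite{CKS} and then cuts and pastes annuli, discs and
spheres in their complements. Manturov \cite{M3} has given an elementary proof
of the corresponding statement for braids.

The proof below consists of a count of corners in the three Reidemeister
pictures and one minimality argument. Its tool, erasing crossings along a
sequence of moves, is Manturov's parity projection \cite{M1}. The closest
earlier work is that of Manturov \cite{M2} and of Boden and Rushworth \cite{BR},
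who use one such projection at a time, together with Kuperberg's theorem, to
study diagrams with fewest crossings. The new step is to use two projections
and their union at once. This removes the need for Kuperberg's theorem.

Section 2 sorts moves into rises, falls and level moves. Section 3 describes
the sets of crossings that we shall erase. Section 4 shows that a rise need
never come before a fall, and Section 5 deduces Theorem 1. Section 6 discusses
two by-products of the proof.

\section{Codes, Faces and Moves}

A virtual diagram has classical and virtual crossings. From now on ``crossing''
means classical crossing, and an {\em edge} runs from one crossing to the next.
The {\em code} of a diagram is its signed Gauss code: for each component, the
cyclic list of the crossings it meets, each with its sign and with O or U for
over or under. The signs determine the cyclic order of the four edges at each
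crossing. In Sections 2--4, {\em diagrams with the same code are regarded as
equal.}

The generalised Reidemeister moves that involve virtual crossings do not change
the code. Thus a {\em move} will mean a classical move of type I, II or III,
performed on a virtual diagram inside a disc that is free of virtual crossings.
Virtually equivalent diagrams are joined by a {\em chain}, that is, a finite
sequence of moves. In a type III move we name each crossing by the two strands
that form it, so that the same three crossings are present before and after.
\vspace{3mm}

\noindent {\bf Definition.} Walk alongside a diagram, keeping it on your right.
Go straight through virtual crossings and turn left at every classical
crossing. The closed walks so obtained are the {\em faces} of the diagram.
\vspace{3mm}

Each of the two sides of an edge lies on exactly one face, as does each of the
four {\em corners} at a crossing. A component without crossings has two faces,
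with no corners. The faces depend only on the code. (They are the boundary
circles of the band surface of \cite{C,KK}.) The curl, bigon or triangle in the
picture of a move is a face.

A type II move that creates two crossings starts from two parallel strands with
a strip between them, as in Figure 1. \vspace{3mm}

\noindent {\bf Definition.} Such a move is a {\em rise} if the two sides of the
strip lie on different faces. The reverse of a rise is a {\em fall}. All other
moves are {\em level}. \vspace{3mm}

\begin{center}
\begin{tikzpicture}
\draw[thick] (0,0)--(0,2.4) (1.4,0)--(1.4,2.4);
\draw[->,dashed] (0.2,2.2)--(0.2,0.2);
\draw[->,dashed] (1.2,0.2)--(1.2,2.2);
\draw[<->] (2.3,1.2)--(3.1,1.2);
\draw[thick] (4,0) .. controls (5.6,0.8) and (5.6,1.6) .. (4,2.4);
\draw[thick] (5.4,0) .. controls (3.8,0.8) and (3.8,1.6) .. (5.4,2.4);
\node at (4.7,2.27) {$a$}; \node at (4.7,0.1) {$b$};
\foreach \x in {0,4} {
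\node[above] at (\x,2.4) {\small NW}; \node[above] at (\x+1.4,2.4) {\small NE};
\node[below] at (\x,0) {\small SW}; \node[below] at (\x+1.4,0) {\small SE};}
\end{tikzpicture}

{\bf Figure 1 --- The Type II Move (Either Strand May Be on Top)}
\end{center}

\noindent {\bf Example.} Start with a circle. Pushing one arc over another
through the inside of the circle is a level move, and gives the code
$O1\,O2\,U2\,U1$ (signs omitted). Pushing from the inside of one arc to the
outside of another is a rise, and gives the non-planar code $O1\,O2\,U1\,U2$.

\section{Marking and Erasing Crossings}

\noindent {\bf Definition.} A {\em marking} of a diagram is a set $M$ of
crossings such that every face has an even number of corners at crossings of
$M$. \vspace{3mm}

This is the face relation of parity theory \cite{IMN}. Markings are a
combinatorial form of the homological parities of \cite{M2,BR}, and the next
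two lemmas have counterparts there. We prove them directly. \vspace{3mm}

\noindent {\bf Lemma 2.} (i) The two crossings created by a rise form a
marking.

\noindent (ii) If $D\to D'$ is a level move, then every non-empty marking of
$D$ agrees, on the crossings common to $D$ and $D'$, with a non-empty marking
of $D'$. \vspace{3mm}

\noindent {\bf Proof.} Given a set of crossings, put $m(x)=1$ if $x$ is in the
set and $m(x)=0$ otherwise. All counts are modulo $2$. \vspace{2mm}

{\em Type I.} The curl is a face with a single corner, so its crossing lies in
no marking. The other faces change only by corners at this crossing. Hence $D$
and $D'$ have the same markings. \vspace{2mm}

{\em Type III.} The triangle imposes the condition $m(a)+m(b)+m(c)=0$ on its
three crossings, both before and after the move. Six other stretches of face
pass through the disc, and the move does not change their endpoints. Each has,
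on one side of the move, a corner at one of $a,b,c$, and on the other side
corners at the remaining two. By the triangle condition these counts agree.
Again $D$ and $D'$ have the same markings. \vspace{2mm}

{\em Type II.} Use the labels of Figure 1. The bigon imposes the condition
$m(a)=m(b)$. The two stretches of face at the far left and far right gain
corners at both $a$ and $b$, so their counts do not change. It remains to
consider the faces that run along the strip.

Before $a$ and $b$ are created, the walks along the strip go from NW to SW and
from SE to NE. Let $P$ and $Q$ be the walks that leave the strip at SW and at
NE respectively, each continued until it next enters the strip. After the
crossings are created, a walk entering at NW turns at $a$ and leaves along $Q$,
and a walk entering at SE turns at $b$ and leaves along $P$.

If the move is a rise, then $P$ returns at NW and $Q$ returns at SE. So after
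the move $a,Q,b,P$ is a single face. The top corner at $a$ and the bottom
corner at $b$ therefore lie on the same face, and $\{a,b\}$ is a marking. This
proves (i).

If the move is level, then $P$ returns at SE and $Q$ returns at NW. The one
face made of $P$ and $Q$ is replaced by the two faces $a,Q$ and $b,P$. Let $p$
and $q$ count the marked corners on $P$ and $Q$ at crossings other than $a$ and
$b$. Then the condition $p=q$ for the smaller diagram is replaced, for the
larger one, by
$$m(a)=m(b),\qquad m(a)=q,\qquad m(b)=p,$$
and the other conditions are unchanged. So restriction is a bijection from the
markings of the larger diagram to those of the smaller. It takes the empty
marking to the empty marking, and hence matches non-empty markings in both
directions. This proves (ii). // \vspace{3mm}

For a set $S$ of crossings of $D$, let $D-S$ be the diagram obtained by making
these crossings virtual. In the code they are simply erased. Write $D\approx E$
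if $D$ and $E$ are equal or differ by one move. \vspace{3mm}

\noindent {\bf Lemma 3.} Let $D\to D'$ be a move. Let $M,N$ be markings of $D$,
possibly empty, and let $M',N'$ be markings of $D'$ that agree with $M,N$
respectively on the common crossings. Then
$$D-(M\cup N)\ \approx\ D'-(M'\cup N').$$

\noindent {\bf Proof.} If no crossing in the disc is erased, the same move
applies. Otherwise, recall that a marking contains no crossing of a curl, and
either none or two of the crossings of a bigon or triangle. So the move is of
type II or III and at least two of its crossings are erased. Either no crossing
remains in the disc, or just one remains, with the same strands, overpass and
sign on both sides of the move. In both cases the codes are equal. //

\section{Removing Peaks}

The following proposition is the heart of the proof. It is a peak reduction, in
the manner of Whitehead's argument for free groups \cite{Wh}. \vspace{3mm}

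\noindent {\bf Proposition 4.} If two diagrams are joined by a chain, then they
are joined by a chain in which no rise comes before a fall. \vspace{3mm}

\noindent {\bf Proof.} Give a diagram with $c$ crossings the {\em weight}
$4^c$, and give a chain the sum of the weights of its terms. Among all chains
joining the two diagrams, take one of least weight. Suppose that in it some
rise comes before some fall. Choosing such a pair as close together as
possible, we find a segment
$$D_0\to D_1\to\cdots\to D_n\to D_{n+1}\qquad(n\ge1)$$
whose first move is a rise, whose last move is a fall, and whose other moves
are level.

Let $M_1$ be the pair of crossings created by the rise, and $N_n$ the pair
removed by the fall. By Lemma 2(i), these are markings of $D_1$ and $D_n$. By
Lemma 2(ii), we can carry $M_1$ forwards and $N_n$ backwards to obtain
{\em non-empty} markings $M_i$ and $N_i$ of $D_i$ for $1\le i\le n$. Put
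$$A_i=D_i-M_i,\qquad B_i=D_i-(M_i\cup N_i),\qquad C_i=D_i-N_i.$$
Then $A_1=D_0$ and $C_n=D_{n+1}$, and we can go from one to the other in a
zigzag:
$$\begin{array}{rcccccccl}
D_0= & A_1 & \approx & A_2 & \approx & \cdots & \approx & A_n & \\
     &     &         &     &         &        &         & \downarrow & \\
     & B_1 & \approx & B_2 & \approx & \cdots & \approx & B_n & \\
     & \downarrow &  &     &         &        &         &     & \\
     & C_1 & \approx & C_2 & \approx & \cdots & \approx & C_n & =D_{n+1}.
\end{array}$$
The three rows are given by Lemma 3. For the first arrow, note that $N_n$
consists of the two crossings of a bigon of $D_n$, so $M_n$ contains both or
neither. If it contains both, then $A_n=B_n$. If it contains neither, then the
bigon survives in $A_n$, and removing it by a type II move gives $B_n$. Thus
$A_n\approx B_n$. In the same way $B_1\approx C_1$, using the bigon $M_1$.

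Each of $A_i,B_i,C_i$ has fewer crossings than $D_i$, so the three together
weigh at most $3/4$ as much as $D_i$. Replace the segment by the zigzag,
omitting consecutive repetitions. The result is a chain of smaller weight with
the same ends, a contradiction. //

\section{Classical Diagrams}

Call two classical diagrams {\em classically equivalent} if they are related by
classical Reidemeister moves and planar isotopy. It remains to pass from codes
back to such diagrams. \vspace{3mm}

\noindent {\bf Lemma 5.} (i) Classical diagrams with the same code are
classically equivalent.

\noindent (ii) If a move that is not a rise is applied to the code of a
classical diagram $K$, then the result is the code of a classical diagram that
is classically equivalent to $K$. \vspace{3mm}

\noindent {\bf Proof.} Reidemeister moves let us slide the connected pieces of
a diagram apart, passing one over another. They also let us carry an edge
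across the point at infinity, by swinging it over the rest of the diagram. So
we may treat each connected piece separately, drawn on its own sphere and taken
up to isotopy of that sphere. The complementary regions of a connected piece
are discs, and their boundaries are its faces.

(i) The sphere is recovered from the piece by attaching a disc along each face.
Hence the code determines the piece up to an orientation-preserving
homeomorphism of the sphere, and so up to isotopy.

(ii) A move that is not a rise involves only one piece, and we can perform it
on the sphere of that piece. A curl can be added on either side of any edge. If
the move removes crossings or is of type III, then its curl, bigon or triangle
is a face. This face bounds a region, and we make the move across that region.
Finally, in a level move that creates two crossings, the two sides of the strip
lie on one face. Join them by an arc in the region bounded by this face, and
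push one strand along the arc, over or under the other as prescribed. In each
case the code changes as required. // \vspace{3mm}

\noindent {\bf Proof of Theorem 1.} By Proposition 4, the codes of $K$ and $K'$
are joined by a chain in which no rise comes before a fall. Let $D$ be the term
just after the last fall, or the first term if there is no fall. The chain from
$K$ forwards to $D$ contains no rise, and neither does the chain from $K'$
backwards to $D$. By repeated use of Lemma 5(ii), each of $K$ and $K'$ is
classically equivalent to a classical diagram with code $D$. By Lemma 5(i),
these two diagrams are classically equivalent. //

\section{Discussion}

The zigzag only erases crossings, so the proof controls the size of the
intermediate diagrams. \vspace{3mm}

\noindent {\bf Corollary 6.} Suppose that two classical diagrams with one
component are joined by generalised Reidemeister moves through diagrams with at
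most $r$ classical crossings. Then they are joined by Reidemeister moves and
isotopies on the sphere through diagrams with at most $r$ crossings.
\vspace{3mm}

\noindent {\bf Proof.} In Proposition 4, minimise the weight among chains whose
terms have at most $r$ crossings. The zigzag stays in this class. Diagrams with
one component are connected, so Lemma 5 realises each move by a single move on
the sphere. // \vspace{3mm}

Proposition 4 also applies to diagrams that are not classical. Attaching a disc
to each face of $D$ gives the Carter surface $\Sigma(D)$ \cite{C}, a closed
oriented surface on which $D$ is drawn without virtual crossings. Its Euler
characteristic $\chi(D)$ is the number of faces minus the number of crossings.
\vspace{3mm}

\noindent {\bf Corollary 7.} If $D$ and $D'$ are virtually equivalent and both
maximise $\chi$ in their equivalence class, then they are joined by level
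moves. \vspace{3mm}

\noindent {\bf Proof.} The description of the faces in the proof of Lemma 2
shows that a level move preserves $\chi$ and a fall increases it by $2$. Take a
chain as in Proposition 4. Its first fall would be preceded only by level
moves, contradicting the maximality of $\chi(D)$. So there is no fall. Reading
the chain backwards from $D'$ shows that there is no rise. // \vspace{3mm}

As in Lemma 5(ii), level moves can be carried out on the surface $\Sigma(D)$
itself. So for one component, Corollary 7 is the diagrammatic form of
Kuperberg's theorem \cite{Ku} that a virtual knot has a unique representative
of least genus.

The argument does not extend as it stands to welded equivalence, because the
additional welded move does not take place across a face. It would be
interesting to have a combinatorial proof in that setting too.

\end{document}
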